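# A slicing proof of Liang's product theorem for Almgren minimal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang proved that the product $E\times F$ of a calibrated hypersurface with singularities and a paired calibrated set is Almgren minimal. We give a short proof. Cut a competitor along the flow lines of the calibration of $E$. Almost every slice projects to a competitor for $F$, and the coarea formula adds up the resulting inequalities. The argument removes several of Liang's hypotheses and applies to second factors of any codimension.

## 1. Introduction

### Setting

Let $O$ be a bounded open set. A *deformation* in $O$ is a continuous family $\varphi_t:\bar O\to\bar O$, $0\le t\le1$, such that $\varphi_0=\mathrm{id}$, $\varphi_1$ is Lipschitz, and all moved points and their images lie in one compact subset of $O$. A compact set $X\subset\bar O$ is *Almgren minimal* of dimension $m$ in $O$ if it has locally finite $\mathcal H^m$ measure in $O$ and, for every deformation,
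$$\mathcal H^m(X\setminus\varphi_1(X))\le\mathcal H^m(\varphi_1(X)\setminus X).$$

A *coflat field* on an open subset of $\mathbb R^N$ is a bounded vector field that is $C^1$ and divergence free outside a relatively closed $\mathcal H^{N-1}$-null set, its *singular set*. Integral currents have compact support. Throughout, $n,d\ge2$.

**Hypothesis (C).** $U\subset\mathbb R^n$ is bounded and open. $T$ is an integral $(n-1)$-current with support $E\subset\bar U$, with $\|T\|=\mathcal H^{n-1}\llcorner E$ and $\operatorname{spt}\partial T\subset\partial U$. There is a coflat field $v$ on $U$, with $|v|\le1$ and singular set $\Sigma$, such that:

- **(C1)** The form $w=\iota_v(dx_1\wedge\dots\wedge dx_n)$ calibrates $T$, that is, $\int_{E\cap U}\langle\vec T,w\rangle\,d\mathcal H^{n-1}=\mathcal H^{n-1}(E)$.
- **(C2)** Each flow line of $v$ in $U\setminus\Sigma$ contains at most one point of $E$.

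**Hypothesis (P).** $V\subset\mathbb R^d$ is a bounded Lipschitz domain with outer normal $\nu_V$. The disjoint relatively open sets $\Omega_1,\dots,\Omega_k\subset\partial V$ cover $\mathcal H^{d-1}$-almost all of $\partial V$, and their closures are Lipschitz manifolds with boundary. The compact set $F\subset\bar V$ satisfies:

- **(P1)** $F\cap\partial V=\partial V\setminus\bigcup_i\Omega_i$, and the $\Omega_i$ lie in distinct components $C_i$ of $\bar V\setminus F$.
- **(P2)** There are coflat fields $v_1,\dots,v_k$ near $\bar V$, with $|v_i-v_j|\le1$ on $V$ off their singular sets, such that
$$\mathcal H^{d-1}(F)=\sum_i\int_{\Omega_i}v_i\cdot\nu_V\,d\mathcal H^{d-1}.$$

In the notation of [L4], $E\in C_1(\beta,w,U)$ gives (C), and $F\in PC(\mathfrak o,\nu)$ gives (P) after the fields are divided by $M(\nu)$. Boundedness of the $v_i$ is tacit in [L4], where the divergence theorem is applied to them. Without it, adding a common multiple of $(y-a)/|y-a|^d$ to all the $v_i$ would change the sum in (P2) arbitrarily.

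**Theorem 1.** *Under (C) and (P), the set $E\times F$ is Almgren minimal of dimension $n+d-2$ in $U\times V$.*

### Previous results

Calibrations were developed by Harvey and Lawson [HL], and paired calibrations by Brakke [B] and Lawlor and Morgan [LM]. David [D] asked whether products of Almgren minimal sets are minimal. For mass, which counts multiplicity, Morgan [M] had proved a product theorem when one factor has dimension or codimension at most two.

For sets, Liang treated the product of a topologically minimal set with a Euclidean space [L1], the cone $Y\times Y$ [L2], and the product of a paired calibrated set with a smoothly calibrated hypersurface [L3]. Huang, Liang and Zhang [HLZ] recently treated a different family, the products of two simplex cones.

Theorem 1 is the main theorem of Liang's paper [L4], where it is proved under these additional hypotheses:

- $\Sigma\subset E$ and $\mathcal H^{n-2}(\Sigma)=0$;
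- $v$ and the $v_i-v_j$, $i\neq j$, do not vanish off the singular sets;
- $(\mathbb R^d,\partial V)$ has a $C^1$ triangulation;
- $U\times V$ is a "self-retract" domain.

Liang's proof is the only one I know. It approximates the competitor using polyhedral complexes, modifies it near the boundary, and projects it into $E\times\bar V$. It then stitches up the holes caused by $\Sigma$, builds a partition of the singular space $E\times\bar V$, and applies product calibrations there.

### What is new

The proof below needs no polyhedral approximation, boundary modification, stitching or product calibration. It works with one flow line at a time, so the flow lines that run into $\Sigma$ can be discarded. It uses none of the additional hypotheses, and it uses only one property of $F$, which we now define.

For an integral $m$-current $S$, let $\operatorname{set}S\subset\operatorname{spt}S$ be the set where $\|S\|$ has positive lower $m$-density. It is an $m$-rectifiable Borel set of finite measure, and $\|S\|=\theta\,\mathcal H^m\llcorner\operatorname{set}S$ with $\theta\ge1$. ("Rectifiable" always allows an exceptional null set.)

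**Definition.** Let $V\subset\mathbb R^d$ be bounded and open, let $F\subset\bar V$ be compact, and let $1\le m<d$. Let $Q_1,\dots,Q_k$ be integral $m$-currents supported in $F$, with boundaries supported in $\partial V$. We call $F$ *homologically minimal in $V$ for $(Q_i)$* if
$$\mathcal H^m(F\cap V)\le\mathcal H^m\Big(V\cap\bigcup_i\operatorname{set}(Q_i+\partial R_i)\Big)\tag{1}$$
for all integral $(m+1)$-currents $R_i$ supported in $V\cup F$.

Taking $R_i=0$ shows that $F\cap V$ is then rectifiable and has finite measure.

**Theorem 2.** *Assume (C). If $F$ is homologically minimal in $V$ for $(Q_i)$, then $E\times F$ is homologically minimal in $U\times V$ for $(T\times Q_i)$.*

Section 3 proves Theorem 2. Section 4 proves two classical implications: paired calibrated sets are homologically minimal, and homologically minimal sets are Almgren minimal. Together these give Theorem 1.

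The projection along the flow, and the use of small spheres to discard flow lines, come from [L3] and [L4]. Both are reproved here, and no result of those papers is used. Proving minimality by slicing is an established idea; see [La] and, for a flat factor, [L1].

## 2. Standard tools

In (A) and (B), $P$ is a $C^1$ map from an open set $O\subset\mathbb R^N$ to an oriented $q$-dimensional submanifold $M$ of a Euclidean space, with volume form $\mathrm{vol}_M$. Both statements are local, and charts reduce them to the case $M=\mathbb R^q$.

**(A) Coarea** [F, 3.2.22]. If $A\subset O$ is a $(q+j)$-rectifiable Borel set and $g\ge0$ is Borel, then
$$\int_M\int_{A\cap P^{-1}(x)}g\,d\mathcal H^j\,d\mathcal H^q(x)\le\int_A g\,|P^*\mathrm{vol}_M|\,d\mathcal H^{q+j}.$$
Here the tangential Jacobian has been bounded by the full Jacobian $|P^*\mathrm{vol}_M|$.

**(B) Slicing** [F, §4.3]. Let $R$ be an integral $(q+j)$-current in $\mathbb R^N$, with $j\ge1$. Its slices $R_x$ are locally integral $j$-currents in $O$. They are determined for almost every $x\in M$ by
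$$\int_M f(x)R_x(\psi)\,d\mathcal H^q(x)=R\big(P^*(f\,\mathrm{vol}_M)\wedge\psi\big)$$
for $f\in C_c(M)$ and test forms $\psi$ on $O$. For almost every $x$,
$$(\partial R)_x=(-1)^q\partial(R_x),\qquad \operatorname{spt}R_x\subset P^{-1}(x)\cap\operatorname{spt}R,$$
and $\operatorname{set}R_x\subset P^{-1}(x)\cap\operatorname{set}R$ up to an $\mathcal H^j$-null set.

We also use the following facts.

**Images and products** [F, 4.1.30, 3.2.23]. If $f$ is Lipschitz, then $\operatorname{set}f_\#R\subset f(\operatorname{set}R)$ up to a null set. If $X$ is a $q$-rectifiable Borel set of finite measure and $Y$ is a Borel subset of a Lipschitz image of a bounded subset of $\mathbb R^m$, then $\mathcal H^{q+m}(X\times Y)=\mathcal H^q(X)\mathcal H^m(Y)$.

**Minimizing hypersurfaces** [S, §17 and Theorem 37.7]. Suppose an integral $(n-1)$-current $T$ has no boundary and minimizes mass in a ball $B(a,r)\subset\mathbb R^n$. In that ball its support is a smooth hypersurface outside a relatively closed $\mathcal H^{n-1}$-null set. If $a\in\operatorname{spt}T$, then $\|T\|(B(a,r))\ge c_nr^{n-1}$, with $c_n>0$.

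**BV functions** [F, §4.5], [AFP, 3.40, 3.62, 3.76, 4.17].

- The integral $N$-currents in $\mathbb R^N$ are the currents $[u]$ given by compactly supported $u\in BV(\mathbb R^N;\mathbb Z)$. For these, $\|\partial[u]\|=|Du|\ge\mathcal H^{N-1}\llcorner\partial^*\{u>0\}$.
- For any $u\in BV$, the measure $|Du|$ vanishes on $\mathcal H^{N-1}$-null sets.
- An open set whose boundary has finite $\mathcal H^{N-1}$ measure has finite perimeter.
- In a finite partition of an open set into sets of finite perimeter, almost every interior point of a reduced boundary belongs to exactly two reduced boundaries, with opposite normals.

Finally, coflat fields obey the divergence theorem (compare [HL]).

**Lemma 3.** *If $X$ is a coflat field on $O\subset\mathbb R^N$, $N\geq 2$, and $u\in BV(\mathbb R^N)$ has compact support in $O$, then $\int X\cdot dDu=0$.*

*Proof.* First let $u$ be smooth. Cover the singular points in $\operatorname{spt}u$ by finitely many open balls with $\sum r_j^{N-1}<\varepsilon$. Choose a smooth $0\le\chi\le1$ that vanishes on these balls, equals $1$ outside their doubles, and satisfies $\int|\nabla\chi|\le C\varepsilon$. Then
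$$\int\chi X\cdot\nabla u=-\int uX\cdot\nabla\chi\longrightarrow0\qquad(\varepsilon\to0).$$
So $\operatorname{div}X=0$ as a distribution. For general $u$, the claim therefore holds for the mollifications of $X$. These converge boundedly to $X$ off the singular set, hence $|Du|$-almost everywhere. ∎

## 3. Proof of Theorem 2

By (C1), $\mathcal H^{n-1}(E\cap\partial U)=0$, and $v$ is the unit normal orienting $T$ almost everywhere. By Lemma 3, $\partial R(w)=0$ for every integral $n$-current $R$ supported in $U$. Since $|w|\le1$, it follows that $T$ minimizes mass in every ball in $U$.

Let $M$ be the smooth part of $(E\cap U)\setminus\Sigma$. Then $\mathcal H^{n-1}(E\setminus M)=0$, and by continuity $v$ is a unit normal everywhere on $M$. With the orientation it defines, $T=[M]$ and $w|_M=\mathrm{vol}_M$.

For $x\in M$, let $\gamma_x\subset U\setminus\Sigma$ be the maximal flow line of $v$ through $x$, and put $W=\bigcup_{x\in M}\gamma_x$. By (C2) these flow lines are disjoint. So there is a map $p:W\to M$ with $p^{-1}(x)=\gamma_x$.

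**Lemma 4.**

1. *$W$ is open, $p$ is $C^1$, and $|p^*\mathrm{vol}_M|=|v|\le1$.*
2. *For almost every $x\in M$, the set $\gamma_x$ is relatively closed in $U\cup E$.*

*Proof.* (1) Let $\Phi_t$ be the flow. Since $v$ is transverse to $M$, the map $(x,t)\mapsto\Phi_t(x)$ is a local $C^1$ diffeomorphism from an open subset of $M\times\mathbb R$ onto $W$. The map $p$ is the first component of each local inverse. Hence $W$ is open and $p$ is $C^1$.

The forms $p^*\mathrm{vol}_M$ and $w$ agree at points of $M$, since both annihilate $v$ and restrict to $\mathrm{vol}_M$. Both are invariant under the flow: the first because $p\circ\Phi_t=p$, and the second because $\Phi_t$ preserves $v$ and volume. So they agree on $W$.

(2) The field $v$ does not vanish on $W$. By (A) with $A=W$ and $g=1/|v|$,
$$\int_M\int_{\gamma_x}\frac{d\mathcal H^1}{|v|}\,d\mathcal H^{n-1}(x)\le\mathcal H^n(W)<\infty.$$
If $\gamma_x$ is not periodic, the inner integral is its total time of existence. So almost every $\gamma_x$ is either periodic or has a bounded interval of existence. In the latter case it leaves every compact subset of $U\setminus\Sigma$ at both ends. In both cases it is closed in $U\setminus\Sigma$.

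It remains to show that almost every closure $\bar\gamma_x$ misses the $\mathcal H^{n-1}$-null set $Z=\Sigma\cup(E\cap\partial U)$. For each $l$, cover $Z$ by countably many open balls of radius less than $1/l$, so that the union $A_l$ of their boundary spheres has $\mathcal H^{n-1}(A_l)<1/l$. By (A),
$$\int_M\#(\gamma_x\cap A_l)\,d\mathcal H^{n-1}(x)\le1/l.$$
If $\bar\gamma_x$ meets $Z$, then $\gamma_x$ meets $A_l$ for all large $l$, because it is connected and has positive diameter. By Fatou's lemma, such $x$ form a null set. ∎

**Slicing a competitor.** Put $s=n-1+m$. The integral $s$-currents $T\times Q_i$ are supported in $E\times F$, and their boundaries are supported in $\partial(U\times V)$. Let $R_i$ be integral $(s+1)$-currents supported in
$$(U\times V)\cup(E\times F)\subset(U\cup E)\times(V\cup F),$$
and put
$$S_i=T\times Q_i+\partial R_i,\qquad A=(U\times V)\cap\bigcup_i\operatorname{set}S_i.$$

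Slice by the map $P:W\times\mathbb R^d\to M$, $P(z,y)=p(z)$, whose fibres are the sets $\gamma_x\times\mathbb R^d$. Since $T=[M]$ and $p|_M=\mathrm{id}$, Fubini's theorem gives $(T\times Q_i)_x=\delta_x\times Q_i$. So, for almost every $x$,
$$(S_i)_x=\delta_x\times Q_i+(-1)^{n-1}\partial\big((R_i)_x\big)\quad\text{in }W\times\mathbb R^d.\tag{2}$$
By Lemma 4(2), for almost every $x$ the set $(\gamma_x\times\mathbb R^d)\cap\operatorname{spt}R_i$ is a compact subset of $W\times\mathbb R^d$. Hence (2) is an identity between compactly supported integral currents in all of $\mathbb R^{n+d}$.

Push (2) forward by $\pi(z,y)=y$. This gives
$$\pi_\#(S_i)_x=Q_i+\partial R_i',\qquad R_i'=(-1)^{n-1}\pi_\#(R_i)_x.$$
The current $R_i'$ is supported in $V\cup F$. Moreover, up to a null set,
$$V\cap\operatorname{set}\pi_\#(S_i)_x\subset\pi\big(A\cap P^{-1}(x)\big).$$
Since $\pi$ is 1-Lipschitz, the minimality (1) of $F$ gives
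$$\mathcal H^m(F\cap V)\le\mathcal H^m\big(A\cap P^{-1}(x)\big)\quad\text{for almost every }x\in M.$$
Integrating over $M$, and using (A) and Lemma 4(1), we get
$$\mathcal H^{n-1}(E)\,\mathcal H^m(F\cap V)\le\mathcal H^s(A).\tag{3}$$

**The measure of the product.** It remains to check that the left side of (3) equals $\mathcal H^s\big((E\cap U)\times(F\cap V)\big)$. The rectifiable set $F\cap V$ is the disjoint union of an $\mathcal H^m$-null set $F_0$ and countably many Borel pieces of Lipschitz images. The product formula of Section 2 applies to each piece. So it suffices to show that $\mathcal H^s(K\times F_0)=0$ for each compact $K\subset E\cap U$.

By the lower density bound for $T$, for all small $r$ the set $K$ is covered by at most $Cr^{1-n}$ balls of radius $r$. Cover $F_0$ by balls of radii $r_j$ with $\sum r_j^m<\varepsilon$. The resulting cover of $K\times F_0$ satisfies
$$\sum(\operatorname{diam})^s\le C'\sum_j r_j^{1-n}r_j^s<C'\varepsilon.$$
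This proves Theorem 2. ∎

## 4. Proof of Theorem 1

The first lemma is the usual paired calibration argument of [B] and [LM].

**Lemma 5.** *Under (P), $F$ is homologically minimal in $V$ for the currents $Q_i=(\partial[C_i])\llcorner V$.*

*Proof.* The sets $C_i$ are relatively open in $\bar V$. The boundary of $C_i\cap V$ lies in $F\cup\partial V$, which has finite measure, so $C_i$ has finite perimeter. Thus $Q_i=\partial[C_i]-[\Omega_i]$ is an integral current supported in $F$, with boundary supported in $\partial V$.

Let $R_i$ be integral $d$-currents supported in $V\cup F$, and put $A=V\cap\bigcup_i\operatorname{set}(Q_i+\partial R_i)$. Write $[C_i]+R_i=[u_i]$ and $L_i=V\cap\{u_i>0\}$. In $V$ we have $|Du_i|=\|Q_i+\partial R_i\|$, so $V\cap\partial^*L_i\subset A$ up to a null set.

Partition $V$ into the sets of finite perimeter
$$D_i=L_i\setminus\bigcup_{j<i}L_j\quad(i<k),\qquad D_k=V\setminus\bigcup_{j<k}L_j.$$
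Their reduced boundaries in $V$ also lie in $A$ up to null sets. The supports of the $R_i$ miss every $\Omega_j$. Hence, in $V$ near each point of $\Omega_j$, we have $u_i=\delta_{ij}$ almost everywhere, and $D_j$ fills $V$ there.

Let $\nu_i$ be the outer normal of $D_i$. Apply Lemma 3 to $v_i$ and $1_{D_i}$, and sum over $i$:
$$\begin{aligned}
\mathcal H^{d-1}(F)&=\sum_i\int_{\Omega_i}v_i\cdot\nu_V=-\sum_i\int_{V\cap\partial^*D_i}v_i\cdot\nu_i\\
&=\sum_{i<j}\int_{V\cap\partial^*D_i\cap\partial^*D_j}(v_j-v_i)\cdot\nu_i\ \le\ \mathcal H^{d-1}(A).
\end{aligned}$$
This gives (1). ∎

**Lemma 6.** *A homologically minimal set $F$ in $V$ is Almgren minimal in $V$.*

*Proof.* Let $\varphi_t$ be a deformation, extended by the identity outside $V$. Let $K\subset V$ be a compact set whose interior contains all moved points.

We first make the homotopy Lipschitz. The continuous map $\varphi_t(y)-(1-t)y-t\varphi_1(y)$ vanishes outside $(0,1)\times\operatorname{int}K$. Approximate it uniformly by a smooth map $g$ compactly supported in that set, and put
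$$h(t,y)=(1-t)y+t\varphi_1(y)+g(t,y).$$
This is a Lipschitz homotopy from $\mathrm{id}$ to $\varphi_1$ that fixes every point outside $K$. If the approximation is close enough, then $h([0,1]\times K)\subset V$.

The currents $R_i=h_\#([0,1]\times Q_i)$ are therefore supported in $V\cup F$. Since $h$ is stationary near $\operatorname{spt}\partial Q_i$, the homotopy formula gives $Q_i+\partial R_i=\varphi_{1\#}Q_i$, which is supported in $\varphi_1(F)$. By (1),
$$\mathcal H^m(F\cap V)\le\mathcal H^m(\varphi_1(F)\cap V).$$
The sets $F$ and $\varphi_1(F)$ agree on $\partial V$. Subtracting the finite measure of $F\cap\varphi_1(F)\cap V$ proves the lemma. ∎

**Proof of Theorem 1.** By Lemma 5, $F$ is homologically minimal in $V$. By Theorem 2, $E\times F$ is homologically minimal in $U\times V$. By Lemma 6, it is Almgren minimal there. ∎

## 5. Further consequences

**Liang's homological statements.** The other two product statements of [L4] also follow. Put $O=U\times V$, take $Q_i$ as in Lemma 5, and let $A\subset\bar O$ agree with $E\times F$ on $\partial O$.

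Theorem 4.1 of [L4] asserts that $\mathcal H^{n+d-2}(E\times F)\le\mathcal H^{n+d-2}(A)$ if $A$ supports integral currents $S_i$ homologous to $T\times Q_i$ in $O\cup\operatorname{spt}(T\times Q_i)$. This is immediate from Lemma 5 and Theorem 2.

Theorem 4.5(2) of [L4] requires only $\partial S_i=\partial(T\times Q_i)$. It assumes that every integral $(n+d-2)$-cycle in $\bar O$ bounds in $\bar O$. Its self-retract hypothesis supplies a Lipschitz homotopy $\psi_t:\bar O\to\bar O$ with $\psi_0=\mathrm{id}$ and $\psi_t(\bar O)\subset O$ for $t>0$. Write $Z_i=S_i-T\times Q_i=\partial R_i$, with $R_i$ supported in $\bar O$. Then
$$Z_i=\partial\big(\psi_{1\#}R_i-\psi_\#([0,1]\times Z_i)\big).$$
The current in parentheses is supported in $O\cup(E\times F)$, so Theorem 2 applies again.

**Any number of factors.** The conclusion of Theorem 2 has the same form as its hypothesis. Iterating it gives the following extension of Theorem 1.

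**Corollary 7.** *If $E_1,\dots,E_r$ satisfy (C) in $U_1,\dots,U_r$ and $F$ satisfies (P) in $V$, then $E_1\times\dots\times E_r\times F$ is Almgren minimal in $U_1\times\dots\times U_r\times V$.*

For example, every homogeneous area-minimizing hypercone has a coflat calibration singular only at the origin [Z, Theorem 1.9]. Condition (C2) holds because flow lines cross the cone only from one fixed side to the other. The cone over the $(d-2)$-skeleton of a regular $d$-simplex satisfies (P) in that simplex, with constant fields [LM]. By scaling, the product of this cone with any finite number of homogeneous area-minimizing hypercones, such as Simons cones, is an Almgren minimal cone.
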